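\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Piecewise-regular approximation]{Piecewise-regular approximation and continuous primitive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the real algebraic sets $Y$, singular or not, such that continuous maps from compact sets into $Y$ are uniform limits of piecewise-regular maps. The main tool is a primitive element theorem for semialgebraic functions.
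\end{abstract}

\maketitle

The Weierstrass approximation theorem does not extend to maps between real algebraic sets. Even a map into a sphere need not be a limit of regular maps, nor of continuous rational maps. Semialgebraic maps do approximate continuous ones, but they ignore the algebraic structure of the target. Kucharz \cite{Ku} introduced an intermediate class, the piecewise-regular maps. These are continuous and are given by rational formulas on finitely many pieces. He proved that they approximate all continuous maps from compact sets into spheres and Grassmannians, and that this fails for some other targets. In this paper we find exactly the targets for which such an approximation theorem holds.

Bilski and Kucharz extended the theorem of \cite{Ku} to uniformly rational targets \cite{BK1}, and then to uniformly retract rational ones \cite{BK2}. By a result of Banecki \cite{Ba}, the latter include all nonsingular retract rational varieties. In the other direction, it is observed in \cite{BK2} that regular approximation on simplices forces a nonsingular irreducible target to be unirational. These results leave open the unirational targets which are not retract rational, and the singular targets.

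We prove that \emph{a real algebraic set $Y$ has the approximation property if and only if every compact subset of $Y$ is contained in the union of the images of finitely many regular maps from cubes to $Y$} (Theorem \ref{main}). There is no assumption on the singularities of $Y$. The parametrizations need not have rational sections, need not be submersions, and need not be related to each other. If $Y$ is compact, irreducible and nonsingular, the condition says that every ordering of the function field of $Y$ extends to a purely transcendental extension of $\R$. Our theorem concerns uniform approximation. For their classes of targets, \cite{BK1,BK2} also give approximation of derivatives, which we do not consider.

The difficulty is to pass from one parametrization to another across a wall in the source. A map can be lifted through each parametrization by semialgebraic functions, and both lifts have to be rational along the wall. We obtain this by moving the wall. After the preliminaries of the first section, we show in the second section that finitely many semialgebraic functions of $x$ are always piecewise rational in $x$ and one \emph{continuous} semialgebraic function $\zeta(x)$. Adding a small multiple of $\zeta$ to one coordinate then makes all the lifts piecewise-regular along all the walls at once. The function $\zeta$ is explicit, and its key property is that it dominates the real parts of its conjugates. This is an additive form of the defining property of Perron numbers \cite{Li}.

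The third section contains the characterization. Its topological part uses fibrewise joins and the argument of Smale's Vietoris theorem \cite{Sm}. In the fourth section we apply it to central rational sets with arbitrary singularities, to smooth cubic hypersurfaces and to quadric bundles over the line. The last two families contain varieties which are not retract rational.

\section{Preliminaries}

In this section we recall the definition of piecewise-regular maps and prove an interpolation result for them. We refer to \cite{BCR} for semialgebraic geometry and the real spectrum. Unless specified, topological terms refer to the Euclidean topology.

\subsection{Piecewise-regular maps}

A function on a subset $X\subset\R^n$ is \emph{regular} if it is the restriction of a quotient $P/Q$ of polynomials, where $Q$ has no zero on $X$. A map is regular if its components are. Following \cite{Ku}, a continuous map on $X$ is \emph{piecewise-regular} if $\R^n$ has a finite partition into Zariski locally closed sets $S$ such that the map is regular on every connected component of every $X\cap S$. This property is preserved by restriction.

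\begin{defn}
A real algebraic set $Y\subset \R^p$ has the \emph{piecewise-regular approximation property} if, for every $n\geq1$ and every compact set $L\subset\R^n$, every continuous map $L\to Y$ is a uniform limit of piecewise-regular maps $L\to Y$.
\end{defn}

Taking $L$ in an arbitrary affine real algebraic variety gives the same notion, because piecewise-regularity does not depend on the ambient variety \cite{Ku}.

A map on a semialgebraic set $X$, continuous or not, will be called \emph{piecewise rational} if $X$ is a finite union of semialgebraic sets on each of which the map is regular.

\begin{lem}
A map on a semialgebraic set $X$ is piecewise-regular if and only if it is continuous and piecewise rational.
\end{lem}

\begin{proof}
The direct implication holds because a semialgebraic set has finitely many connected components, which are semialgebraic. Conversely, choose finitely many polynomials whose signs define the pieces, and partition $\R^n$ according to which of them vanish. If $S$ is a member of this partition, all the signs are constant on a connected component of $X\cap S$. So this component lies in one piece.
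\end{proof}

For $X$ semialgebraic, let $\PR(X)$ be the ring of piecewise-regular functions on $X$. By the lemma it is stable under $\max$ and $\min$. Moreover, piecewise-regular maps on semialgebraic sets can be composed, and they can be glued along a finite closed semialgebraic cover.

By the finiteness theorem \cite[Thm.~2.7.2]{BCR}, a nonempty closed semialgebraic set $F\subset \R^n$ can be written $\bigcup_i\bigcap_j\{P_{ij}\geq0\}$. It is then the zero set of the nonnegative function
$$\rho_F=\min_i\sum_j\max(0,-P_{ij})\in\PR(\R^n).$$
We fix such a function for every $F$, and put $\rho_\emptyset=1$.

Piecewise rationality can be tested point by point over real closed fields. We write $X_R$ and $g_R$ for the extensions of a semialgebraic set and of a semialgebraic function to a real closed field $R\supset\R$.

\begin{lem}\label{pointwise}
Let $g:X\to\R$ be semialgebraic. Assume that, for every real closed field $R\supset\R$ and every $z\in X_R$, the value $g_R(z)$ lies in the field $\R(z)$ generated by the coordinates of $z$. Then $g$ is piecewise rational.
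\end{lem}

\begin{proof}
For polynomials $P,Q$, let $X_{P,Q}$ be the subset of $X$ where $Q\neq0$ and $Qg=P$. By assumption, the associated constructible sets $\widetilde X_{P,Q}$ of the real spectrum cover $\widetilde X$. The constructible topology is compact, so finitely many sets $X_{P,Q}$ cover $X$.
\end{proof}

\subsection{Extension and interpolation}

The next statement is the piecewise analogue of the extension theorem of Koll\'ar and Nowak for hereditarily rational functions \cite{KN}.

\begin{prop}\label{extension}
Let $S\subset\R^n$ be compact and semialgebraic. Every $f\in\PR(S)$ extends to an element of $\PR(\R^n)$.
\end{prop}

\begin{proof}
We use induction on $\dim S$, starting with $S=\emptyset$. Choose a finite semialgebraic partition $S=\bigsqcup A_i$ such that $f=P_i/Q_i$ on $A_i$. Let $S_i$ be the interior of $A_i$ in $S$, and let $B=S\setminus\bigcup S_i$. The set $B$ is compact, and $\dim B<\dim S$ by \cite[Prop.~2.8.13]{BCR}. Also $\overline{S_i}\setminus S_i\subset B$.

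By induction, $f_{|B}$ extends to some $e\in\PR(\R^n)$. Let $u$ be a continuous semialgebraic extension of $f-e_{|S}$ to $\R^n$ \cite[Prop.~2.6.9]{BCR}. It vanishes on $B$. Put $r_i=P_i/Q_i-e$ and
$$W_i=\{x\in\R^n\mid x\notin S\setminus S_i,\ Q_i(x)\neq0,\ |r_i(x)-u(x)|<\rho_B(x)\}.$$
This is an open semialgebraic set with $W_i\cap S=S_i$. Let $a_i=\rho_{\overline{S_i}}$ and $b_i=\rho_{\R^n\setminus W_i}$. Define a piecewise rational function by
$$g_i=\max\Big(0,\frac{b_i-a_i}{b_i+a_i}\Big)\,r_i\quad\text{on }W_i,\qquad g_i=0\quad\text{elsewhere}.$$

The function $g_i$ is continuous on $W_i$. At a point outside $W_i\cup B$ we have $b_i=0<a_i$, so $g_i$ vanishes near this point. It is continuous at the points of $B$ because $|g_i|\leq|u|+\rho_B$. Finally $g_i=f-e$ on $S_i$ and $g_i=0$ on $S\setminus S_i$. Hence $e+\sum g_i$ is the required extension.
\end{proof}

\begin{cor}\label{interpolation}
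Let $S\subset K$ be compact semialgebraic sets. Let $u:K\to[0,1]^N$ be a continuous map whose restriction to $S$ is piecewise-regular. Then $u$ is a uniform limit of piecewise-regular maps $K\to[0,1]^N$ which agree with $u$ on $S$.
\end{cor}

\begin{proof}
We may assume $N=1$. Let $e\in\PR(K)$ extend $u_{|S}$, and let $P$ be a polynomial with $|P-u|\leq\eps$ on $K$. The function $v=\max(P-\eps,\min(e,P+\eps))$ agrees with $u$ on $S$ and satisfies $|v-u|\leq2\eps$. The same holds for $\max(0,\min(v,1))$.
\end{proof}

\section{Continuous primitive elements}

The aim of this section is to express finitely many semialgebraic functions rationally in terms of a single continuous one. The usual primitive element theorem does so only outside a set of smaller dimension, as the following example shows.

\begin{ex}
On $\R^2$, let $\theta=\sqrt[3]{1+z^2}$ and $\zeta=x\theta$. Then $\zeta$ generates the field $\R(x,z,\theta)$ over $\R(x,z)$. However $\zeta$ vanishes on the line $x=0$, and $\theta$ is not piecewise rational there. The graph of $\zeta$ is a surface studied in \cite{KN}. In the terminology of \cite{FMQ}, its normalization is birational but not hereditarily birational.
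\end{ex}

\subsection{Sums of real parts of roots}

Let $R$ be a real closed field and let $F\in R[T]$ be monic of degree $e\geq1$. List its roots $\lambda_1,\dots,\lambda_e\in R[\sqrt{-1}]$ with multiplicity, so that $\re\lambda_1\geq\dots\geq\re\lambda_e$. For $0\leq k\leq e$, put
$$s_k(F)=\sum_{i\leq k}\re\lambda_i=\max_{|I|=k}\ \sum_{i\in I}\re\lambda_i .$$
For a finite family $\mathcal F$ of such polynomials, put
$$\zeta(\mathcal F)=\sum_{F\in\mathcal F}\ \sum_{k=1}^{\deg F}s_k(F)\in R.$$

\begin{prop}\label{galois}
Assume that the members of $\mathcal F$ have coefficients in a subfield $\kappa$ of $R$. Let $\eta\in R$. If $\eta$ and $\eta^2$ are each a root of some member of $\mathcal F$, then $\eta\in\kappa(\zeta(\mathcal F))$.
\end{prop}

\begin{proof}
Let $\Omega$ be the algebraic closure of $\kappa$ in $R[\sqrt{-1}]$, and let $\sigma\in\Gal(\Omega/\kappa)$. For $F\in\mathcal F$ we have
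$$2s_k(F)=\sum_{i\leq k}\lambda_i+\sum_{i\leq k}\overline{\lambda_i}\in\Omega .$$
Conjugation and $\sigma$ both permute the roots of $F$ and preserve multiplicities. So $\sigma$ sends each of these two sums to a sum $\sum_{i\in I}\lambda_i$ with $|I|=k$. Therefore
\begin{equation}\label{perron}
\re\sigma(s_k(F))\leq s_k(F).
\end{equation}

Assume now that $\sigma$ fixes $\zeta(\mathcal F)$. The sum of the inequalities \eqref{perron} over all $F$ and $k$ is then an equality, hence so is each of them. A root $\xi\in R$ of some $F\in\mathcal F$ equals $s_k(F)-s_{k-1}(F)$ for some $k$, and thus $\re\sigma(\xi)=\xi$.

Taking $\xi=\eta$ gives $\sigma(\eta)=\eta+b\sqrt{-1}$ with $b\in R$. Taking $\xi=\eta^2$ gives $\eta^2-b^2=\eta^2$. So $\sigma(\eta)=\eta$, and Galois theory concludes the proof.
\end{proof}

\subsection{The primitive element theorem}

Proposition \ref{galois} needs no genericity assumption, so it can be applied to every member of a family.

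\begin{thm}\label{primitive}
Let $\theta_j:D_j\to\R$ be finitely many semialgebraic functions on semialgebraic subsets of $\R^d$. There is a continuous semialgebraic function $\zeta:\R^d\to\R$ such that, for every $j$, the function
$$(x,\zeta(x))\longmapsto\theta_j(x)$$
is piecewise rational on the graph of $\zeta_{|D_j}$.
\end{thm}

\begin{proof}
Describe the graphs of the $\theta_j$ by sign conditions on finitely many polynomials $G\in\R[x][T]$. For $x\in D_j$, one of the polynomials $G(x,\cdot)$ is nonzero and vanishes at $\theta_j(x)$. Otherwise the graph of $\theta_j$ would contain a vertical interval.

Consider all truncations $a_eT^e+\dots+a_0$, with $e\geq1$, of the polynomials $G$. To each one associate the pair
$$a=a_e,\qquad F=T^e+\sum_{i<e}a_i\,a_e^{\,e-1-i}\,T^i .$$
We get finitely many pairs $(a,F)$ with the following property:
\begin{itemize}
\item[($*$)] for every $j$ and every $x\in D_j$, some pair satisfies $a(x)\neq0$ and $F(x,a(x)\theta_j(x))=0$.
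\end{itemize}
For each $F$, define the monic polynomial $F^{[2]}\in\R[x][T]$ by
$$F^{[2]}(x,T^2)=(-1)^eF(x,T)F(x,-T).$$
Its roots are the squares of the roots of $F$. Let $\mathcal F_x$ be the family of all the $F(x,\cdot)$ and $F^{[2]}(x,\cdot)$, indexed independently of $x$, and set $\zeta(x)=\zeta(\mathcal F_x)$. This function is semialgebraic. It is continuous because the roots of a monic polynomial depend continuously on its coefficients.

Let $R\supset\R$ be real closed and let $x\in(D_j)_R$. By the Tarski--Seidenberg principle, property ($*$) and the formula for $\zeta$ remain valid over $R$. Apply Proposition \ref{galois} with $\kappa=\R(x)$ and $\eta=a(x)(\theta_j)_R(x)$. Since $a(x)\neq0$, we obtain
$$(\theta_j)_R(x)\in\R(x,\zeta_R(x)).$$
Lemma \ref{pointwise} gives the result.
\end{proof}

\subsection{Moving the walls}

We will use the theorem in the following geometric form.

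\begin{cor}\label{walls}
Let $u_j:S_j\to\R^{N_j}$ be finitely many continuous semialgebraic maps, where each $S_j\subset\R^n$ lies in a finite union of affine hyperplanes. There are semialgebraic homeomorphisms $h_t$ of $\R^n$, for $t>0$, such that:
\begin{enumerate}
\item $u_j\circ h_t^{-1}$ is piecewise-regular on $h_t(S_j)$ for all $j$ and $t$;
\item $h_t^{-1}$ tends to the identity as $t\to0$, uniformly on compact sets.
\end{enumerate}
\end{cor}

\begin{proof}
Choose linear coordinates $(x,y)\in\R^{n-1}\times\R$ in which all the hyperplanes are graphs $H_i=\{y=\ell_i(x)\}$. Apply Theorem \ref{primitive} to the components of the maps $x\mapsto u_j(x,\ell_i(x))$, defined on the projections of the sets $S_j\cap H_i$. Put
$$h_t(x,y)=(x,y+t\zeta(x)).$$
Property (2) is clear. On $h_t(S_j\cap H_i)$ we have $\zeta(x)=(y-\ell_i(x))/t$, which is an affine function of the coordinates. So $u_j\circ h_t^{-1}$ is piecewise rational on each of these sets. As it is continuous on $h_t(S_j)$, we get (1).
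\end{proof}

\section{Rationally covered algebraic sets}

We now introduce the condition on the target, and prove that it is equivalent to the approximation property.

\subsection{Rational parametrizations and cubes}

A \emph{rational parametrization} in a real algebraic set $Y$ is a regular map $U\to Y$, where $U$ is a nonempty Zariski open subset of some $\R^N$. It need not be dominant. A \emph{regular cube} in $Y$ is a regular map $[0,1]^N\to Y$.

\begin{defn}\label{covered}
A real algebraic set $Y$ is \emph{rationally covered at} $y\in Y$ if some neighborhood of $y$ in $Y$ lies in the closure of the union of the images of finitely many rational parametrizations. It is \emph{rationally covered} if this holds at every point.
\end{defn}

Recall that a real algebraic variety is uniformly rational if each point has a Zariski neighborhood biregularly isomorphic to a Zariski open subset of an affine space. This property is preserved by blowing up a nonsingular center; see \cite{BB}, and \cite[Sect.~2.1]{BK1} for the real case.

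\begin{prop}\label{cubes}
If $Y\subset\R^p$ is rationally covered, then every compact subset of $Y$ is covered by the images of finitely many regular cubes.
\end{prop}

\begin{proof}
It is enough to cover $A\cap\overline{\varphi(U)}$, where $A\subset Y$ is compact and $\varphi:U\to Y$ is a rational parametrization with $U\subset\R^N$. By Hironaka's elimination of indeterminacy, there is a composition $Z\to\PP^N$ of blow-ups with smooth centers defined over $\R$ such that $\varphi$ induces a morphism $\Phi:Z\to\PP^p$.

The real locus $Z(\R)$ is compact and uniformly rational, and its nonempty Zariski open subsets are dense. So $\Phi(Z(\R))$ is the closure of $\varphi(U)$ in $\PP^p(\R)$. In particular, $\Phi$ maps the Zariski open set $Z_0=Z(\R)\cap\Phi^{-1}(\R^p)$ into $Y$.

By uniform rationality, each point of $Z_0$ has a neighborhood which is the image of a regular map $[0,1]^N\to Z_0$. Finitely many of these neighborhoods cover the compact set $Z(\R)\cap\Phi^{-1}(A)$. We conclude by composing with $\Phi$.
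\end{proof}

\subsection{Necessity of the condition}

We use the standard fact that a real algebraic set $Y\subset\R^p$, being locally compact and locally contractible, is a retract of an open neighborhood. The next proof refines the stable value argument behind the unirationality observation of \cite{BK2}.

\begin{prop}\label{necessary}
A real algebraic set with the piecewise-regular approximation property is rationally covered.
\end{prop}

\begin{proof}
Let $Y\subset\R^p$ be such a set and let $y_0\in Y$. Let $r:O\to Y$ be a retraction of an open neighborhood, and let $D$ be the closed ball of center $y_0$ and radius $3$. Choose a finite union $L$ of closed $p$-dimensional cubes with $Y\cap D\subset L\subset O$. Take a piecewise-regular map $g:L\to Y$ so close to $r_{|L}$ that the homotopy
$$H_t(x)=r\big((1-t)x+tg(x)\big),\qquad x\in Y\cap D,\ t\in[0,1],$$
is defined and satisfies $|H_t(x)-x|<1$. We claim that $g(L)$ contains every $y\in Y$ with $|y-y_0|<1$.

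Put $Y_0=Y$, and let $Y_{i+1}$ be the set of points of $Y_i$ which are not nonsingular in dimension $d_i=\dim Y_i$. This gives a finite decreasing sequence of algebraic sets, and $M_i=Y_i\setminus Y_{i+1}$ is a manifold of dimension $d_i$. The $M_i$ form a finite partition of $Y$ into locally closed sets, so the union of their interiors in $Y$ is dense. Since $g(L)$ is closed, we may assume that $Y$ coincides with some $M_i$ near $y$.

The algebraic set $Y_i$ has a fundamental class in Borel--Moore homology with coefficients in $\FF_2$ \cite{BH}. Its restriction to the interior of $D$ is a class
$$c\in H_{d_i}(Y_i\cap D,Y_i\cap\partial D;\FF_2).$$
The inclusion sends $c$ to the generator of $H_{d_i}(Y,Y\setminus\{y\};\FF_2)\simeq\FF_2$. Every $H_t$ maps $Y_i\cap\partial D$ into $Y\setminus\{y\}$, so $g$ also sends $c$ to this generator. Hence $y\in g(L)$, which proves the claim.

There are finitely many nonempty open subsets $V_j$ of $\R^p$, contained in $L$ and with dense union in $L$, on which $g$ is regular. The rational formula for $g$ on $V_j$ defines a regular map $\varphi_j$ on a Zariski open set $U_j\supset V_j$. It takes values in $Y$, since it does so on $V_j$. Then $g(L)$ lies in the closure of $\bigcup\varphi_j(U_j)$, and $Y$ is rationally covered at $y_0$.
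\end{proof}

\subsection{Approximate liftings}

A continuous semialgebraic surjection between compact sets need not have continuous sections over the members of a finite closed cover. The blow-up of a point of a surface is an example. Such local liftings do exist after a small perturbation.

\begin{prop}\label{lifting}
Let $\varphi:C\to A$ be a continuous semialgebraic surjection between compact semialgebraic sets. Let $K\subset\R^n$ be a compact polyhedron, $f:K\to A$ a continuous map, and $\eps>0$. There exist a continuous map $g:K\to A$ with $|g-f|<\eps$ and a linear triangulation of $K$ with the following property: for each closed simplex $\Delta$, there is a continuous semialgebraic map $u_\Delta:\Delta\to C$ such that $\varphi\circ u_\Delta=g_{|\Delta}$.
\end{prop}

\begin{proof}
We may assume $n\geq1$. Consider the fibrewise join
$$J=\Big\{(y,t_0,\dots,t_n,t_0c_0,\dots,t_nc_n)\ \Big|\ t_i\geq0,\ \sum t_i=1,\ c_i\in\varphi^{-1}(y)\Big\},$$
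with its projection $\pi:J\to A$. The set $J$ is compact and semialgebraic. The fibre $J_y$ is the join of $n+1$ copies of the nonempty triangulable compact set $\varphi^{-1}(y)$. It is therefore $(n-1)$-connected \cite[Lem.~2.3]{Mi}.

We first show that for every $\alpha>0$ there is $\delta(\alpha)\in(0,\alpha)$ with the following property. If $1\leq k\leq n$, a continuous map $S^{k-1}\to J$ whose projection to $A$ has diameter less than $\delta(\alpha)$ extends to a map of the $k$-ball whose projection has diameter less than $\alpha$.

Indeed, the pair $(J,J_y)$ is triangulable \cite[Thm.~9.2.1]{BCR}. So $J_y$ has an open neighborhood $N_y$ which deformation retracts onto it and whose projection has diameter less than $\alpha$. By compactness of $J$, the set $N_y$ contains $\pi^{-1}(V_y)$ for some open neighborhood $V_y$ of $y$. Since $N_y$ is $(n-1)$-connected, a small Lebesgue number of the cover $(V_y)$ is a suitable $\delta(\alpha)$.

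Put $\eps_n=\eps/2$, and $\eps_{k-1}=\delta(\eps_k/2)/3$ for $k=n,\dots,1$. Triangulate $K$ so that the image under $f$ of each simplex has diameter less than $\eps_0$. We construct a continuous map $\psi:K\to J$ with $|\pi\circ\psi-f|<\eps_k$ on the $k$-skeleton, for every $k$.

On the vertices, take any lifting of $f$. Suppose $\psi$ is defined on the $(k-1)$-skeleton, and let $\Delta$ be a $k$-simplex. The diameter of $\pi\psi(\partial\Delta)$ is less than $3\eps_{k-1}=\delta(\eps_k/2)$. So $\psi$ extends to $\Delta$ in such a way that $\pi\psi(\Delta)$ has diameter less than $\eps_k/2$. On $\Delta$ we get
$$|\pi\circ\psi-f|<\eps_k/2+\eps_{k-1}+\eps_0<\eps_k,$$
which completes the induction.

Using a semialgebraic triangulation of $J$ and simplicial approximation, replace $\psi$ by a continuous semialgebraic map which still satisfies $|\pi\circ\psi-f|<\eps$. Put $g=\pi\circ\psi$. The open sets $K_i=\{t_i\circ\psi>0\}$ cover $K$. On the part of $J$ where $t_i>0$, the point $c_i=(t_ic_i)/t_i$ is a continuous semialgebraic function of the coordinates. Thus $c_i\circ\psi$ is a continuous semialgebraic lifting of $g$ over $K_i$. It remains to subdivide $K$ so that each closed simplex lies in some $K_i$.
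\end{proof}

\subsection{The approximation theorem}

\begin{thm}\label{main}
For a real algebraic set $Y$, the following properties are equivalent:
\begin{enumerate}
\item $Y$ has the piecewise-regular approximation property.
\item $Y$ is rationally covered.
\item Every compact subset of $Y$ is covered by the images of finitely many regular cubes.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{necessary} and \ref{cubes}, we only have to prove that (3) implies (1). Let $L\subset\R^n$ be compact, $f:L\to Y$ continuous, and $\eps>0$. Since $Y$ is a neighborhood retract, $f$ extends to a continuous map $f:K\to Y$, where $K$ is a finite union of closed $n$-dimensional cubes containing $L$ in its interior.

Choose finitely many regular cubes whose images cover $f(K)$. Let $C$ be the disjoint union of their domains, and $A$ the union of their images. Apply Proposition \ref{lifting}. We obtain a continuous map $g:K\to Y$ with $|g-f|<\eps$, and a triangulation of $K$. Simplices are connected, so on each $n$-simplex $\Delta$ we have
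$$g_{|\Delta}=\varphi_\Delta\circ u_\Delta,$$
where $\varphi_\Delta:[0,1]^{N_\Delta}\to Y$ is a regular cube and $u_\Delta:\Delta\to[0,1]^{N_\Delta}$ is continuous and semialgebraic.

Apply Corollary \ref{walls} to the restrictions of all the $u_\Delta$ to the boundaries $\partial\Delta$. Take $h=h_t$ with $t$ so small that $h^{-1}(L)\subset K$ and $|g\circ h^{-1}-g|<\eps$ on $L$. The map $u_\Delta\circ h^{-1}$ is continuous on $h(\Delta)$ and piecewise-regular on $h(\partial\Delta)$. By Corollary \ref{interpolation} and the uniform continuity of $\varphi_\Delta$, there is a piecewise-regular map $v_\Delta:h(\Delta)\to[0,1]^{N_\Delta}$ such that
$$v_\Delta=u_\Delta\circ h^{-1}\ \text{ on }h(\partial\Delta),\qquad
|\varphi_\Delta\circ v_\Delta-g\circ h^{-1}|<\eps\ \text{ on }h(\Delta).$$

Two distinct sets $h(\Delta)$ and $h(\Delta')$ meet only inside $h(\partial\Delta)\cap h(\partial\Delta')$. There, both $\varphi_\Delta\circ v_\Delta$ and $\varphi_{\Delta'}\circ v_{\Delta'}$ equal $g\circ h^{-1}$. So these maps glue to a piecewise-regular map $h(K)\to Y$. Its restriction to $L$ is within $3\eps$ of $f$.
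\end{proof}

\section{Targets with the approximation property}

In this last section we translate the criterion in terms of function fields, and verify it for some classical varieties. The real locus of a projective variety is regarded as a compact real algebraic set \cite[Thm.~3.4.4]{BCR}.

\subsection{Central algebraic sets}

An irreducible real algebraic set $Y$ is \emph{central} if its nonsingular points are dense. A semialgebraic subset of such a set is nowhere dense if and only if its dimension is less than $\dim Y$. We write $\R(Y)$ for the function field.

\begin{cor}\label{orderings}
Let $Y$ be irreducible and central. Assume that, for every ordering of $\R(Y)$, there is an $\R$-embedding $\R(Y)\subset\R(t_1,\dots,t_N)$ along which this ordering extends. Then $Y$ has the piecewise-regular approximation property. The converse holds if $Y$ is compact.
\end{cor}

\begin{proof}
An embedding $\R(Y)\subset\R(t_1,\dots,t_N)$ is given by a dominant rational parametrization $\varphi:U\to Y$. The orderings which extend along it belong to the constructible set associated with $\varphi(U)$. By compactness of the space of orderings, finitely many such sets contain all the orderings of $\R(Y)$. The complement of the corresponding union of images then has dimension less than $\dim Y$ \cite[Prop.~7.5.8]{BCR}. So this union is dense, and Theorem \ref{main} applies.

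Conversely, let $Y$ be compact and rationally covered. There are finitely many rational parametrizations $\varphi_j:U_j\to Y$ whose images have dense union. The union remains dense if we discard those which are not dominant, and shrink each $U_j$ so that $\varphi_j$ is a smooth morphism. Its complement has dimension less than $\dim Y$.

Hence every ordering $\alpha$ of $\R(Y)$ belongs to the constructible set associated with some $\varphi_j(U_j)$. This means that the generic fibre of $\varphi_j$ has a point over the real closure of $(\R(Y),\alpha)$. That fibre is smooth and integral, so $\alpha$ extends to its function field, which is $\R(U_j)$.
\end{proof}

In particular, the approximation property is a birational invariant of compact irreducible central algebraic sets.

Recall that an irreducible algebraic set $Y$ is \emph{retract rational} if the identity of a nonempty Zariski open subset of $Y$ factors, by regular maps, through a Zariski open subset of some $\R^N$. Rational and stably rational sets are retract rational.

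\begin{cor}
Every central retract rational algebraic set has the piecewise-regular approximation property, whatever its singularities.
\end{cor}

\begin{proof}
The image of one rational parametrization contains a nonempty Zariski open subset, which is dense by centrality.
\end{proof}

\begin{rem}\label{connected}
A compact central retract rational set is connected. Indeed, with the notation of the proof of Proposition \ref{cubes}, it is the image of the connected manifold $Z(\R)$.
\end{rem}

\subsection{Cubic hypersurfaces}

A smooth cubic hypersurface of dimension at least two with a rational point is unirational over its ground field \cite{Ko2}. The classical third point involutions move one parametrization over the whole real locus.

\begin{prop}
Let $X\subset\PP^{m+1}$ be a smooth real cubic hypersurface, with $m\geq2$. Then $X(\R)$ has the piecewise-regular approximation property.
\end{prop}

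\begin{proof}
Since its degree is odd, $X$ has a real point. So there is a dominant rational parametrization in $X(\R)$, and its image has nonempty interior. The open set $W$ of points at which $X(\R)$ is rationally covered is therefore Zariski dense in $X$.

Let $F$ be an equation of $X$ and let $y\in X(\R)$. The linear form $x\mapsto dF_y(x)$ is nonzero because $X$ is smooth. The quadratic form $x\mapsto dF_x(y)$ is nonzero because $X$ is not a cone. Neither vanishes identically on the irreducible cubic $X$, so we can choose $a\in W$ at which both are nonzero. The line through $y$ and $a$ then meets $X$ in three distinct real points $y,a,b$.

Send $x\in X$ to the third point of $X$ on the line through $b$ and $x$. This birational involution is regular at $a$ and $y$, and exchanges them. So it restricts to an isomorphism from a Zariski neighborhood of $a$ onto one of $y$. Composing it with the parametrizations which cover $X(\R)$ at $a$, we see that $y\in W$. Theorem \ref{main} applies.
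\end{proof}

\begin{ex}
There are smooth cubic surfaces whose real locus is the disjoint union of a sphere and a projective plane. They have the approximation property, although they are not retract rational by Remark \ref{connected}.
\end{ex}

\subsection{Quadric bundles}

We use the following theorem of Koll\'ar \cite[Thm.~1.4]{Ko1}. Let $X$ be a smooth projective real variety which is geometrically rationally connected, and let $y\in X(\R)$. Then there is a real morphism $f:\PP^1\to X$ such that $f(0)=y$ and $f^*T_X$ is ample.

Ampleness gives $H^1(\PP^1,f^*T_X(-2))=0$. So the space of morphisms sending $0$ to $y$ is smooth at $f$, and the map $f\mapsto f'(0)$ is a submersion there. Consequently, we may choose $f$ transverse at $y$ to any given smooth hypersurface germ.

\begin{prop}
Let $X$ be a smooth irreducible projective real variety. Let $\pi:X\to\PP^1$ be a morphism whose generic fibre is a smooth quadric of positive dimension. Then $X(\R)$ has the piecewise-regular approximation property.
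\end{prop}

\begin{proof}
Let $f:\PP^1\to X$ be a real morphism with $\pi\circ f$ nonconstant. After the base change $\pi\circ f$, the generic fibre of $\pi$ acquires a rational point. So the pulled-back family of smooth quadrics has a smooth total space which is rational over $\R$. This gives a rational parametrization in $X(\R)$. The closure of its image contains the real points of all smooth fibres over $\pi f(\PP^1(\R))$.

Finitely many fibres form a nowhere dense subset of $X(\R)$. It is thus enough to cover $\pi(X(\R))$, up to a finite set, by finitely many sets $\pi f(\PP^1(\R))$. By compactness, this reduces to the following assertion. If $\pi(X(\R))$ contains an open interval $I$ with endpoint $t_0$, then some $\pi f(\PP^1(\R))$ contains all the points of $I$ close to $t_0$.

Choose a coordinate on $\PP^1$ in which $t_0=0$ and $I$ is on the positive side. After blow-ups with centers over $0$, we may assume that $\pi^{-1}(0)$ has simple normal crossings. By compactness of $X(\R)$, some real point of this fibre is a limit of real points where $\pi>0$. In local real coordinates at this point, $\pi$ is a monomial times a unit, so it is positive on some orthant. Let $y$ be a general point of a facet of this orthant on which $\pi$ vanishes. Near $y$ the reduced fibre is a smooth hypersurface, and $\pi>0$ on at least one of its sides.

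By Tsen's theorem, $X$ is geometrically rational. So there is a real morphism $f:\PP^1\to X$ through $y$, transverse to this hypersurface. The function $\pi\circ f$ takes all small positive values, as required.
\end{proof}

\begin{ex}
Let $P\in\R[t]$ have degree $2k\geq2$ and $2k$ distinct real roots, with negative leading coefficient. The surface $x^2+y^2=P(t)$ in $\R^3$ is a disjoint union of $k$ spheres, and it is the real locus of a smooth projective conic bundle. It has the approximation property for every $k$. It is not retract rational if $k\geq2$.
\end{ex}

\begin{rem}
By Corollary \ref{orderings}, a compact irreducible nonsingular algebraic set with the approximation property is unirational. We do not know whether every such unirational set is rationally covered.
\end{rem}

\end{document}
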